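\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\subset}{\subseteq}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\Hk}[1]{H_n^{\langle #1\rangle}}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bl}{\mathbf l}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\fdim}{\operatorname{fdim}}
\newcommand{\Proof}{\noindent\textbf{Proof. }}
\newcommand{\qqed}{\qed\medskip}

\begin{document}
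\title[The hyperoctahedral easy quantum groups]{On the structure of the hyperoctahedral easy quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classification of the orthogonal easy quantum groups contains a series $\Hk{k}$, $2\leq k\leq\infty$, which is given only by generators and relations. We describe it by quantum edge colourings of a regular tree. For finite $k$, its algebra is an amalgamated free product of finite dimensional algebras, and its von Neumann algebra is an interpolated free group factor. For $k=\infty$, we obtain a group measure space factor which remembers $n$. We compute the $K$-theory for all $k$. It follows that every easy quantum group outside the group-theoretical class has an exact dual with the Haagerup property, and that $\Hk{\infty}$ is the only one whose dual is not weakly amenable. Inside that class, every countable group occurs as a subgroup.
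\end{abstract}
\maketitle

\section*{Introduction}

Easy quantum groups were defined by Banica and Speicher (\cite{BS09}) as the quantum groups $S_n\subset G\subset O_n^+$ whose intertwiners come from partitions. Following \cite{BCS10}, Weber (\cite{We13}) classified them in the free, the half-liberated and the nonhyperoctahedral case, and he studied free product decompositions, $K$-theory and exactness of their $C^*$-algebras. He also found a new hyperoctahedral example, in which the squares $u_{ij}^2$ of the generators commute. The list was completed by Raum and Weber (\cite{RW15}, \cite{RW16}). It has two further parts. One is an uncountable class of \emph{group-theoretical} quantum groups. The other is a series, denoted here by $\Hk{k}$, $2\leq k\leq\infty$, which begins with Weber's example.

A main purpose of this list is to supply quantum groups whose operator algebras can be understood. For the free ones, the $K$-theory is known (\cite{Vo11}, \cite{We13}, \cite{Vo17}, \cite{FM20}), and so are the approximation properties (\cite{Br12}, \cite{DFY14}, \cite{LT16}). The classical and the half-liberated ones are coamenable (\cite{BV10}), and the group-theoretical ones reduce to discrete groups (\cite{RW15}). The series $\Hk{k}$ is the part that remains. Its categories have been studied algebraically (\cite{FlM22}), but to our knowledge its Haar state, its von Neumann algebras, its $K$-theory and its approximation properties have not been determined. We determine all of them, for every $n\geq3$ and every $k$.

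The key observation is that $\Hk{k}$ describes proper colourings of the edges of the $n$-regular tree by $n$ colours. The colours of two edges are required to commute only if the edges lie on a path of length at most $k$. For finite $k$, this allows us to cut the algebra into finite dimensional pieces, and the Haar state turns out to be the free product trace. We deduce that $L^\infty(\Hk{k})$ is an interpolated free group factor. For Weber's example we obtain
\[L^\infty(\Hk{2})\cong L(\F_t),\quad t=\frac32-\frac1{n!},\qquad K_0=\Z^{n!+n^2},\qquad K_1=0.\]
This should be compared with Banica's isomorphism $L^\infty(U_2^+)\cong L(\F_2)$ (\cite{Ba97}), and with the theorem of Brannan and Vergnioux that $L^\infty(O_n^+)$ is never a free group factor (\cite{BV18}). The last member of the series behaves differently. The factors $L^\infty(\Hk{\infty})$ have a unique Cartan subalgebra and trivial fundamental group, and they are pairwise non-isomorphic.

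Together with the earlier results, this settles the approximation properties of all easy quantum groups that are not group-theoretical. Their duals are exact and have the Haagerup property, and they are weakly amenable with the single exception of $\Hk{\infty}$. No such statement can hold in the group-theoretical class, since we show that every countable group embeds into one of the discrete groups occurring there.

The closest earlier work is that of Fima and Troupel (\cite{FT24}). They decompose free wreath products, in particular $H_n^+=\Hk{1}$, as graphs of algebras in the sense of \cite{FF14}. There, one of the pieces is $C(S_n^+)$, whereas our pieces are finite dimensional. The quantum group $\Hk{\infty}$ is an instance of the bicrossed product construction, and tensor categories of the corresponding kind were studied by Arano and Vaes (\cite{AV16}). We do not classify the non-easy quantum groups between $S_n$ and $O_n^+$, although the tree does describe one interval of them.

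Section \ref{S1} recalls the classification and translates the partitions of the series into relations. Section \ref{S2} contains the facts on classical colourings that we need. The structure theorems are proved in Section \ref{S3}. We apply them to the von Neumann algebras in Section \ref{S4} and to $K$-theory in Section \ref{S5}. The last section treats the remaining easy quantum groups and some non-easy ones.

\section{The easy quantum groups and their classification}\label{S1}

We refer to \cite{BS09} and \cite{We13} for categories of partitions and for the linear maps $T_p$ attached to partitions $p\in P(k,l)$. Given a category, let $\cO(G)$ be the universal $*$-algebra generated by the self-adjoint entries of an orthogonal $n\times n$ matrix $u$, subject to $T_pu^{\otimes k}=u^{\otimes l}T_p$ for all $p$ in the category. It suffices to impose these relations for a generating set of partitions. The formula $\Delta(u_{ij})=\sum_lu_{il}\otimes u_{lj}$ makes $\cO(G)$ a Hopf $*$-algebra. It carries a Haar state $h$, which is a faithful trace with
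\[(h\otimes\id)\Delta(x)=(\id\otimes h)\Delta(x)=h(x)1,\]
see \cite{DK94}. We write $C(G)$ for the enveloping $C^*$-algebra of $\cO(G)$. The norm closure and the weak closure of $\cO(G)$ in the GNS representation of $h$ are denoted by $C_r(G)$ and $L^\infty(G)$.

A partition without upper points may be written as a word, in which equal letters mark the points of one block.

\begin{defn}
A category is \emph{hyperoctahedral} if it contains $aaaa$ but not $ab$. We call it \emph{group-theoretical} if in addition it contains $aabaab$. For $k\in\N$, we put
\[\pi_k=b_1\ldots b_k\,b_k\ldots b_1\;b_1\ldots b_k\,b_k\ldots b_1\in P(0,4k).\]
The quantum group of the category $\langle\pi_k\rangle$ is denoted by $\Hk{k}$, and the one of $\langle\pi_k,k\in\N\rangle$ by $\Hk{\infty}$. We abbreviate $\cO_k=\cO(\Hk{k})$.
\end{defn}

Thus $\Hk{1}=H_n^+$, and $\pi_2$ is a rotated version of the fat crossing of \cite{We13}.

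\begin{thm}[\cite{BS09}, \cite{BCS10}, \cite{We13}, \cite{RW16}]\label{Class}
Every category of partitions is of one of the following types.
\begin{itemize}
\item[(a)] It is one of the 13 nonhyperoctahedral categories. Five of them give groups, six give free quantum groups, and two give the half-liberated quantum groups $O_n^*$ and $B_n^{\#*}$.
\item[(b)] It is group-theoretical.
\item[(c)] It is the category of $\Hk{k}$, for some $1\leq k\leq\infty$.
\end{itemize}
\end{thm}

For multi-indices $\bi,\bj$ of length $m$, we put $u_{\bi\bj}=u_{i_1j_1}\cdots u_{i_mj_m}$.

\begin{lem}\label{Rel}
The algebra $\cO_k$ is defined by orthogonality and by the following relations, for all finite $m\leq k$:
\[u_{\bi\bj}\,u_{\bi\bj'}^*=0\ \text{ if }\bj\neq\bj',\qquad u_{\bi\bj}\,u_{\bi'\bj}^*=0\ \text{ if }\bi\neq\bi'.\tag{$R_m$}\]
Here all multi-indices have length $m$.
\end{lem}
\Proof Erasing the two pairs $b_mb_m$ in $\pi_m$ gives $\pi_{m-1}$. Hence $\langle\pi_k\rangle$ contains $\pi_m$ for all $m\leq k$. Rotate half of the points of $\pi_m$ to the upper row. The corresponding linear map is the projection onto the span of the basis vectors indexed by palindromes of length $2m$. It commutes with $u^{\otimes 2m}$ if and only if all entries of $u^{\otimes2m}$ between a palindrome and a non-palindrome vanish. These entries are the products in $(R_m)$.\qqed

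\section{Colourings of the regular tree}\label{S2}

From now on, $n\geq3$. Let $\Gamma=\Z_2^{*n}$, with generators $a_1,\ldots,a_n$, and let $T$ be its Cayley tree, rooted at $1$. The group $\Gamma$ acts on $T$ from the left. We put $e_i=\{1,a_i\}$, and we say that the edges $\gamma e_i$ have \emph{type} $i$. The stabilizer of $e_i$ is $\{1,a_i\}$. A multi-index describes a walk starting at the root. It is \emph{reduced} if this walk is a path, and then we identify it with the endpoint.

Let $B_r$ be the ball of radius $r$ around the root. Let $L_i^\ell$ be the subtree of all vertices at distance at most $\ell$ from an endpoint of $e_i$. Their diameters are $2r$ and $2\ell+1$, and
\[L_i^{\ell}=B_{\ell+1}\cap a_iB_{\ell+1},\qquad a_iL_i^\ell=L_i^\ell.\]

\begin{defn}
A \emph{colouring} of a subtree $S$ is a map from its edges to $\{1,\ldots,n\}$ which takes different values on adjacent edges. The set of colourings of $S$ is denoted by $X(S)$. The group $\Gamma$ acts on the compact space $X=X(T)$ by $(\gamma x)(e)=x(\gamma^{-1}e)$.
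\end{defn}

Every colouring of a subtree extends to $T$. Hence we may view functions on $X(S)$ as functions on $X$, and we say that they \emph{depend only on $S$}. If $f$ depends only on $S$, then $\gamma f$ depends only on $\gamma S$.

If $S$ contains the root, its colourings correspond to the embeddings $y:S\to T$ which fix the root: the colour of $e$ is the type of $y(e)$. In particular, $X$ is identified with the stabilizer $K$ of the root in $\Aut(T)$, and $K$ acts transitively on $X(S)$ by composition.

We define numbers $m_j$ by
\begin{equation}\label{mj}
m_0=1,\qquad m_{j+1}=(n-1)!\,m_j^{\,n-1}.
\end{equation}
Then $m_j$ is the number of ways to continue a coloured edge by $j$ further levels on one side. Therefore, for $r\geq1$ and $\ell\geq0$,
\begin{equation}\label{count}
|X(B_r)|=n\,m_rm_{r-1},\qquad |X(L_i^\ell)|=n\,m_\ell^2,
\end{equation}
and exactly $n\,m_\ell$ colourings of $L_i^\ell$ are fixed by $a_i$.

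A finite subtree is \emph{full} if each of its vertices has degree $1$ or $n$ in it. The trees $B_r$, $r\geq 1$, and $L_i^\ell$ are full.

\begin{lem}\label{Inter}
Let $S$ and $S'$ be full subtrees with a common edge. Then $S\cup S'$ is full. A function on $X$ which depends only on $S$, and also only on $S'$, depends only on $S\cap S'$.
\end{lem}
\Proof A vertex which is a leaf of both trees lies in the connected tree $S\cap S'$, so its two edges coincide. Hence every vertex of $S\cup S'$ is a leaf, or all its $n$ edges lie in one of the two trees. Now let $x,x'\in X$ agree on $S\cap S'$. By what we just saw, $x|_S$ and $x'|_{S'}$ define a colouring of $S\cup S'$. Extend it to $x''\in X$. The function takes the same value at $x$, $x''$ and $x'$.\qqed

The next lemma is the combinatorial input for $K$-theory.

\begin{lem}\label{Current}
Let $r\geq1$, and let $f_1,\ldots,f_n$ be locally constant functions on $X$ with values in a field. Assume that $g=\sum_if_i$ depends only on $B_r$, and that each $f_i+a_if_i$ depends only on $L_i^{r-1}$. Then each $f_i$ depends only on $L_i^{r-1}$.
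\end{lem}
\Proof Let $R\geq r$ be minimal such that all $f_i$ depend only on $B_R$. Then also $a_if_i=(f_i+a_if_i)-f_i$ depends only on $B_R$. By Lemma \ref{Inter}, $f_i$ depends only on $B_R\cap a_iB_R=L_i^{R-1}$.

Assume $R>r$. The tree $U_i=\bigcup_{j\neq i}L_j^{R-1}$ is full and contains $B_r$, so $f_i=g-\sum_{j\neq i}f_j$ depends only on $U_i$. Since $U_i\cap L_i^{R-1}=B_{R-1}$, Lemma \ref{Inter} contradicts the minimality of $R$.\qqed

The number of extensions of a colouring to a larger finite subtree does not depend on the colouring. Hence there is a probability measure $\mu$ on $X$ which is uniform on $X(S)$ for every finite subtree $S$. It is $\Gamma$-invariant and has full support.

We may sample $\mu$ from the root outwards. At the root, we choose one of the $n!$ colourings of its edges. At every other vertex, we choose one of the $(n-1)!$ ways to distribute the unused colours, listed in increasing order, on the outgoing edges. These choices are independent and uniform. Thus
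\begin{equation}\label{prod}
(X,\mu)\cong\prod_{v\in\Gamma}\Omega_v
\end{equation}
is a product of finite probability spaces. If $C\ni1$ is a connected set of vertices, then the coordinates in $C$ carry the same information as the colours of the edges meeting $C$.

\begin{lem}\label{Mix}
The action of $\Gamma$ on $(X,\mu)$ is essentially free and ergodic. The representation of $\Gamma$ on $L^2(X)\ominus\C$ is weakly contained in the regular representation.
\end{lem}
\Proof Let $f$ and $g$ have mean zero and depend only on $B_R$, and let $|\gamma|\geq2R$. On the geodesic from $1$ to $\gamma$, let $e$ be the last edge in $B_R$ and $e'$ the first edge in $\gamma B_R$. Given the colour of an edge, the colourings on its two sides are independent. Hence $\langle f,\gamma g\rangle$ does not change if we replace $f$ and $\gamma g$ by their conditional expectations given $x(e)$ and $x(e')$, respectively.

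The colours along the geodesic form a Markov chain which jumps to each other colour with probability $\frac1{n-1}$. Its transition operator acts as $-\frac1{n-1}$ on functions of mean zero. Therefore
\[|\langle f,\gamma g\rangle|\leq(n-1)^{2R-1-|\gamma|}\,\|f\|_2\|g\|_2.\]
There are $n(n-1)^{d-1}$ elements of length $d$ in $\Gamma$, so these coefficients are square summable. This proves the weak containment, and hence ergodicity.

Let $\gamma\neq1$ and $R\geq1$. Choose a vertex $v$ with $|v|\geq R$ such that one of $w=\gamma^{\pm1}v$ satisfies $|w|\leq|v|$. Since $w\neq v$, the colours on $B_R$ and the colours at $w$ do not involve the coordinate $\Omega_v$. If $\gamma x=x$, then the colours at $w$ determine those at $v$. Hence the set of fixed points of $\gamma$ has conditional probability at most $\frac1{(n-1)!}\leq\frac12$, given the colouring of $B_R$. By martingale convergence, it is a null set.\qqed

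\section{The hyperoctahedral series and quantum colourings}\label{S3}

We now replace the events ``the edge $e$ has colour $j$'' by projections which commute only up to a given distance.

\begin{defn}
For $1\leq k\leq\infty$, let $\cE_k$ be the universal unital $*$-algebra generated by projections $q_{e,j}$, for the edges $e$ of $T$ and $j=1,\ldots,n$, with the following relations.
\begin{itemize}
\item[(1)] For each edge $e$, the $q_{e,j}$ are mutually orthogonal and have sum $1$.
\item[(2)] For each vertex $v$ and each $j$, the $q_{e,j}$ with $v\in e$ are mutually orthogonal and have sum $1$.
\item[(3)] If $e$ and $f$ lie on a path with at most $k$ edges, then $q_{e,j}$ and $q_{f,l}$ commute.
\end{itemize}
The group $\Gamma$ acts by $\gamma q_{e,j}=q_{\gamma e,j}$. In the algebraic crossed product $\cE_k\rtimes\Gamma$, we denote the canonical unitaries by $s_\gamma$, and we put $s_i=s_{a_i}$.
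\end{defn}

The algebra $\cE_\infty$ consists of the locally constant functions on $X$. For a finite subtree $S$ of diameter at most $k$, let $\cE(S)\subset\cE_k$ be generated by the $q_{e,j}$ with $e\in S$. These projections commute, so $\cE(S)$ is a quotient of $C(X(S))$. Composing with the canonical map $\cE_k\to\cE_\infty$, we see that $\cE(S)\cong C(X(S))$.

\begin{thm}\label{Cross}
For $1\leq k\leq\infty$, there is an isomorphism $\cO_k\cong\cE_k\rtimes\Gamma$ with $u_{ij}\mapsto q_{e_i,j}s_i$.
\end{thm}
\Proof Let first $k=1$. By $(R_1)$ and orthogonality, $u_{ij}^3=u_{ij}$, and $(u_{ij}^2)$ is a magic matrix. The element $s_i=\sum_ju_{ij}$ is a self-adjoint unitary. It commutes with $u_{ij}^2$, and $u_{ij}=u_{ij}^2s_i$. Thus the $s_i$ define a representation of $\Gamma$, and the projections
\[q_{\gamma e_i,j}=s_\gamma u_{ij}^2s_\gamma^*\]
are well defined and satisfy (1) and (2). Conversely, the elements $q_{e_i,j}s_i\in\cE_1\rtimes\Gamma$ are self-adjoint and satisfy orthogonality and $(R_1)$. The two homomorphisms are inverse to each other.

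It remains to show that the relations $(R_m)$, $m\leq k$, are equivalent to (3). If $f_1,\ldots,f_m$ are the edges of the walk $\bi$, and $\gamma$ is its endpoint, then
\begin{equation}\label{word}
u_{\bi\bj}=x_\bj s_\gamma,\qquad x_\bj=q_{f_1,j_1}\cdots q_{f_m,j_m}.
\end{equation}
Assume $(R_m)$. Then $x_\bj x_{\bj'}^*=0$ for $\bj\neq\bj'$. Since $\sum_{\bj'}x_{\bj'}=1$, we get $x_\bj=x_\bj x_\bj^*$, so $x_\bj$ is self-adjoint. Summing over $j_2,\ldots,j_{m-1}$, we find that $q_{f_1,j_1}q_{f_m,j_m}$ is self-adjoint. Hence these two projections commute. Translating by $\Gamma$ gives (3).

Now assume (3), and consider a product $u_{\bi\bj}u_{\bi'\bj'}^*$ as in $(R_m)$. Let $t$ be the last position where the indices differ, and let $w$ be the common product of the factors after position $t$. The middle part of our product is
\[u_{i_tj_t}\,ww^*\,u_{i'_tj'_t}=s_{i_t}\,q\;ww^*\,q'\,s_{i_t'},\qquad q=q_{e_{i_t},j_t},\quad q'=q_{e_{i'_t},j'_t}.\]
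By (\ref{word}), $ww^*$ is a product of projections belonging to edges of $B_{k-1}$. So it commutes with $q$. Finally, $qq'=0$ by (1) or (2).\qqed

From now on, $k\geq2$. For $\bi$ of length $m\leq k$, the element
\[p_{\bi\bj}=u_{\bi\bj}u_{\bi\bj}^*=q_{f_1,j_1}\cdots q_{f_m,j_m}\]
is a projection, and $(R_m)$ gives
\begin{equation}\label{cop}
\Delta(p_{\bi\bj})=\sum_{\bl}p_{\bi\bl}\otimes p_{\bl\bj}.
\end{equation}
Let $S\ni1$ be a finite subtree of diameter at most $k$. Then $\cE(S)$ is generated by the $p_{\bi\bj}$ with $\bi$ a path in $S$. Therefore $\Delta(\cE(S))\subset\cE(S)\otimes\cE_k$.

\begin{lem}\label{Haar}
The Haar state vanishes on $\cE_ks_\gamma$ for $\gamma\neq1$. On $\cE(S)$, with $S$ as above, it is given by the uniform measure on $X(S)$.
\end{lem}
\Proof The formula $\rho(u_{ij})=\delta_{ij}a_i$ defines a homomorphism $\rho:\cO_k\to\C[\Gamma]$, and $(\rho\otimes\id)\Delta(u_{ij})=a_i\otimes u_{ij}$. Hence
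\begin{equation}\label{grad}
(\rho\otimes\id)\Delta(x)=\gamma\otimes x\qquad\text{for }x\in\cE_ks_\gamma.
\end{equation}
Applying $\id\otimes h$ gives $h(x)1=h(x)\gamma$, which is the first claim.

Each $g\in K\cong X$ defines a character $\mathrm{ev}_g$ of $\cE_k$. The endomorphism $(\id\otimes\mathrm{ev}_g)\Delta$ of $\cE(S)$ preserves $h$. If $\bi$ is reduced, then $p_{\bi\bl}=0$ unless $\bl$ is reduced. So, by (\ref{cop}), this endomorphism maps $p_{\bi\bj}$ to $p_{\bi,g^{-1}\bj}$ for reduced $\bi$ and $\bj$. Hence it maps the minimal projection of an embedding $y:S\to T$ to that of $g^{-1}y$. Since $K$ acts transitively on $X(S)$, the second claim follows.\qqed

\begin{cor}\label{Infty}
We have $C(\Hk{\infty})=C(X)\rtimes\Gamma$, $C_r(\Hk{\infty})=C(X)\rtimes_r\Gamma$ and $L^\infty(\Hk{\infty})=L^\infty(X,\mu)\rtimes\Gamma$.
\end{cor}

Now let $k$ be finite. We put
\[r=\lfloor k/2\rfloor\geq1,\qquad\ell=\lfloor(k-1)/2\rfloor,\qquad B=B_r,\qquad L_i=L_i^\ell.\]
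These trees have diameter at most $k$. We have $L_i\subset B$ if $k$ is even, and $B\subset L_i$ if $k$ is odd. The building blocks of $\cO_k$ are the finite dimensional algebras
\[D=\cE(B),\qquad F_i=\cE(L_i)\rtimes\langle a_i\rangle,\qquad C_i=\cE(B\cap L_i)\subset D\cap F_i.\]

Recall the normal form in an algebraic free product of algebras $P_i$ with amalgamation over $D$. If $P_i=D\oplus P_i^\circ$ as $D$-bimodules, then the $P_i$ embed, and the free product is the direct sum of $D$ and the span of the \emph{alternating words} $x_1\cdots x_m$. Here $m\geq1$, $x_t\in P_{i_t}^\circ$ and $i_t\neq i_{t+1}$.

\begin{lem}\label{Free}
Let $G$ be an orthogonal quantum group, and let $D\subset P_i\subset\cO(G)$ be unital $*$-subalgebras with $\dim D<\infty$. Assume that
\[\Delta(D)\subset D\otimes\cO(G),\qquad\Delta(P_i)\subset P_i\otimes\cO(G),\]
and that the algebraic free product of the $P_i$ over $D$ injects into $\cO(G)$. Then the $P_i$ are free with amalgamation over $D$ with respect to $h$.
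\end{lem}
\Proof Let $P_i^\circ$ be the orthogonal complement of $D$ in $P_i$ with respect to $h$. It is a $D$-bimodule, because $h$ is a trace. It satisfies $\Delta(P_i^\circ)\subset P_i^\circ\otimes\cO(G)$, because the comodule $\cO(G)$ is unitary for this inner product. Since $\Delta$ is multiplicative, the span $W$ of the alternating words satisfies $\Delta(W)\subset W\otimes\cO(G)$. For $w\in W$, we obtain
\[h(w)1=(\id\otimes h)\Delta(w)\in W\cap D=\{0\}.\]
As $W$ is a $D$-bimodule, it is orthogonal to $D$. This is freeness over $D$.\qqed

\begin{thm}\label{Amalg}
Let $2\leq k<\infty$ and $P_i=D*_{C_i}F_i$. Then
\[\cO_k\cong P_1*_DP_2*_D\cdots*_DP_n.\]
The same formula gives $C(\Hk{k})$ with full free products. It gives $C_r(\Hk{k})$ and $L^\infty(\Hk{k})$ with reduced and von Neumann algebraic free products, taken with respect to the traces of Lemma \ref{Haar}.
\end{thm}
\Proof Let $\mathcal A$ be the right hand side. The inclusions define a surjection $\mathcal A\to\cO_k$, and we construct a left inverse. In $\mathcal A$, the symmetries $s_i\in F_i$ define a representation of $\Gamma$.

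If an edge $e$ lies in $B$ or in some $L_i$, let $x_{e,j}\in\mathcal A$ be the function ``$e$ has colour $j$'', taken in $D$ or in $F_i$. This is unambiguous, because an edge lying in two of these trees lies in $B$, and we have amalgamated over the $C_i$. Since $s_i$ commutes with $x_{e_i,j}$, we may define
\[\tilde q_{\gamma e_i,j}=s_\gamma x_{e_i,j}s_\gamma^*\]
for all edges of $T$.

We claim that $\tilde q_{e,j}=x_{e,j}$ whenever the latter is defined. This is clear for $e=e_i$. Any other edge $e$ lies beyond some $e_i$, as seen from the root. If it lies in one of the trees $B,L_1,\ldots,L_n$, then it lies in $L_i$. The edge $a_ie$ lies in $L_i$ as well, and it is closer to the root. By induction,
\[x_{e,j}=s_ix_{a_ie,j}s_i=s_i\tilde q_{a_ie,j}s_i=\tilde q_{e,j}.\]

Since $r\geq1$, relations (1) and (2) hold at the root for the $\tilde q_{e,j}$, and hence everywhere. A path with $k$ edges lies in a translate of $B$ if $k$ is even, and in a translate of some $L_i$ if $k$ is odd. So the claim also gives (3). By Theorem \ref{Cross}, we obtain a homomorphism $\cO_k\to\mathcal A$, and by the claim it is a left inverse. This proves the algebraic statement, and thus the one for the full $C^*$-algebra.

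The algebras $D$ and $C_i$ satisfy the comultiplication condition of Lemma \ref{Free}, by (\ref{cop}). So does $F_i$, since it is generated by $\cE(L_i)$ and the row $u_{i1},\ldots,u_{in}$. Hence so does $P_i$. We apply the lemma first to $D$ and $F_i$ over $C_i$, and then to $P_1,\ldots,P_n$ over $D$. This gives the remaining statements.\qqed

\begin{rem}
For $k=1$ the argument breaks down, because the edges at one vertex no longer commute. They generate $\cO(S_n^+)$. This algebra then takes the place of $D$, as in \cite{FT24}.
\end{rem}

We record the block structure of $F_i$. It has one block $M_2(\C)$ for each free orbit of $a_i$ on $X(L_i)$, and two blocks $\C$ for each fixed point. By (\ref{count}),
\begin{equation}\label{blocks}
\dim F_i=2n\,m_\ell^2,\qquad\operatorname{rank}K_0(F_i)=\frac n2\,m_\ell(m_\ell+3).
\end{equation}

\section{About the von Neumann algebras of the hyperoctahedral series}\label{S4}

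We use two results on tracial amalgamated free products $M=M_1*_DM_2$ with $D$ finite dimensional.

First, if $Q\subset M_1$ is a diffuse von Neumann subalgebra, then $Q'\cap M\subset M_1$. This is a special case of \cite[th. 1.1]{IPP08}.

Secondly, consider the direct sums of a hyperfinite algebra and finitely many interpolated free group factors. By Dykema and Redelmeier (\cite{DR13}), this class is closed under such free products, and the parameters are computed by
\[\fdim M=\fdim M_1+\fdim M_2-\fdim D.\]
Here $L(\F_t)$ has free dimension $t$. A finite dimensional algebra has free dimension $1-\sum_\alpha t_\alpha^2$, where $t_\alpha$ is the trace of a minimal projection in the block $\alpha$.

\begin{thm}\label{FGF}
Let $n\geq3$ and $2\leq k<\infty$. Then $L^\infty(\Hk{k})\cong L(\F_t)$, where, with the numbers (\ref{mj}),
\[t=\begin{cases}
1+\dfrac1{2m_{r-1}^2}-\dfrac1{n\,m_rm_{r-1}}&\text{if }k=2r,\\[3mm]
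1+\dfrac{n-1}{n\,m_rm_{r-1}}-\dfrac1{2m_r^2}&\text{if }k=2r+1.
\end{cases}\]
\end{thm}
\Proof We first show that $M=L^\infty(\Hk{k})$ is a factor. For $I\subset\{1,\ldots,n\}$, let $M_I$ be the von Neumann algebra generated by the $P_i$ with $i\in I$. By Theorem \ref{Amalg}, $M$ is the free product over $D$ of $M_{\{1,2\}}$ and $M_{\{3,\ldots,n\}}$. By Lemma \ref{Haar}, $s_1s_2\in M_{\{1,2\}}$ is a Haar unitary, so it generates a diffuse algebra. Hence a central element $z$ lies in $M_{\{1,2\}}$. In the same way, it lies in $M_{\{1,3\}}$ and in $M_{\{2,3\}}$.

The space $L^2(M_I)$ is spanned by $D$ and the alternating words with indices in $I$. Words with different sequences of indices are orthogonal. Therefore $z\in D$. Now $z$ is an element of $\cO_k$ commuting with all $s_\gamma$. Its image in $\cE_\infty$ is a continuous invariant function on $X$, which is constant by Lemma \ref{Mix}. Since $D$ embeds into $\cE_\infty$, the element $z$ is a scalar.

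The factor $M$ contains $L(\Gamma)$ by Lemma \ref{Haar}, so it is not hyperfinite. By \cite{DR13}, it is an interpolated free group factor with parameter
\[t=\fdim D+\sum_{i=1}^n(\fdim F_i-\fdim C_i).\]
For each algebra $A$ among $D$, $C_i$ and $F_i$, Lemma \ref{Haar} shows that a minimal projection in a block $M_d(\C)$ has trace $d/\dim A$. Thus $\fdim A=1-1/\dim A$, and
\[t=1-\frac1{\dim D}-\frac n{\dim F_1}+\frac n{\dim C_1}.\]
The formulas now follow from (\ref{count}) and (\ref{blocks}).\qqed

\begin{rem}
According to the recent preprint \cite{OA26}, all interpolated free group factors are isomorphic. We do not use this result. It would turn the conclusion of Theorem \ref{FGF} into $L^\infty(\Hk{k})\cong L(\F_2)$.
\end{rem}

We pass to $k=\infty$. We write W*CBAP for the weak$^*$ completely bounded approximation property.

\begin{thm}\label{Cartan}
Let $n\geq3$ and $M=L^\infty(\Hk{\infty})$.
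\begin{itemize}
\item[(a)] $M$ is a II$_1$ factor with a Cartan subalgebra, which is unique up to unitary conjugacy. Its fundamental group is trivial, and the factors for different $n$ are not isomorphic.
\item[(b)] $M$ does not have the W*CBAP.
\item[(c)] $M$ has the Haagerup property.
\end{itemize}
\end{thm}
\Proof By Corollary \ref{Infty} and Lemma \ref{Mix}, $M$ is the crossed product by a free ergodic probability measure preserving action of $\Gamma$.

(a) The group $\Gamma$ is weakly amenable, and $\beta_1^{(2)}(\Gamma)=\frac n2-1>0$. For such groups, Popa and Vaes (\cite{PV14}) proved that $L^\infty(X)$ is the unique Cartan subalgebra, for every free ergodic action. Hence $M$ determines the orbit equivalence relation. By Gaboriau (\cite{Ga02}), the first $L^2$-Betti number of this relation is $\frac n2-1$, and it is divided by $t$ under amplification by $t$. This gives the other assertions.

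(b) Assume that $M$ has the W*CBAP. By \cite[th. B]{Oz12}, the action of $\Gamma$ on $X$ is then weakly compact in the sense of \cite{OP10}. This provides a net of unit vectors $\eta_\alpha\in L^2(X\times X)$ which is almost invariant under the diagonal action of $\Gamma$, and which satisfies $\|(v\otimes\bar v)\eta_\alpha-\eta_\alpha\|_2\to0$ for all unitaries $v\in L^\infty(X)$.

By Lemma \ref{Mix} and Fell's absorption principle, $L^2(X\times X)\ominus\C$ is weakly contained in the regular representation. Since $\Gamma$ is not amenable, the distance from $\eta_\alpha$ to the constants tends to zero. For a unitary $v$ of mean zero, this gives $\|(v\otimes\bar v)\eta_\alpha-\eta_\alpha\|_2\to\sqrt2$, a contradiction.

(c) Fix $0<p<1$. Let $\omega$ be the random subgraph of $T$ in which each edge is kept independently with probability $p$, and let $C_\omega(v)$ be the component of the vertex $v$. For a set $C$ of vertices, let $\E_C$ be the conditional expectation on $L^\infty(X)$ given the colours of the edges meeting $C$. For $f\in L^\infty(X)$, we put
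\[\Phi_p(fs_\gamma)=\left(\int1_{\{\gamma\in C_\omega(1)\}}\,\E_{C_\omega(1)}(f)\,d\omega\right)s_\gamma.\]
This map is unital and preserves the trace. Take finitely many elements $x_a=f_as_{\gamma_a}$. Both $\mu$ and the law of $\omega$ are $\Gamma$-invariant, so
\[\Phi_p(x_a^*x_b)=s_{\gamma_a}^*\left(\int1_{\{C_\omega(\gamma_a)=C_\omega(\gamma_b)\}}\,\E_{C_\omega(\gamma_a)}(\bar f_af_b)\,d\omega\right)s_{\gamma_b}.\]
For fixed $\omega$, the matrix under the integral is block diagonal, with one positive block for each component. Hence $\Phi_p$ is completely positive on the algebraic crossed product. This algebra is spanned by unitaries, so Stinespring's construction extends $\Phi_p$ to its enveloping $C^*$-algebra. Being trace preserving, it then induces a normal completely positive map on $M$.

We now use the coordinates (\ref{prod}). For a finite set $A$ of vertices, let $H_A$ be the tensor product of the spaces $L^2(\Omega_v)\ominus\C$, $v\in A$. These spaces are finite dimensional, and $L^2(X)=\bigoplus_AH_A$. For a connected set $C\ni1$, the operator $\E_C$ is the identity on $H_A$ if $A\subset C$, and it is zero on $H_A$ otherwise. Thus $\Phi_p$ acts on $H_As_\gamma$ as the scalar $p^N$, where $N$ is the number of edges in the convex hull of $A\cup\{1,\gamma\}$. Each value of $N$ occurs for only finitely many pairs $(A,\gamma)$. Hence $\Phi_p$ is compact on $L^2(M)$, and it converges strongly to the identity as $p\to1$.\qqed

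Parts (b) and (c) are parallel to the known behaviour of wreath products such as $\Z_2\wr\F_2$, see \cite{OP10}, \cite{Oz12} and \cite{CSV12}.

\section{The $K$-theory of the hyperoctahedral series}\label{S5}

For a graph of $C^*$-algebras with faithful conditional expectations, Fima and Germain (\cite{FG18}) proved that the full and the reduced fundamental $C^*$-algebra are $KK$-equivalent under the canonical map. They also obtained a six term exact sequence relating their $K$-theory to that of the edge and vertex algebras. If the graph is a tree, the fundamental algebra is the iterated amalgamated free product.

By Theorem \ref{Amalg}, this applies to the star with centre $D$, leaves $F_i$ and edge algebras $C_i$. For $A=C(\Hk{k})$ or $C_r(\Hk{k})$, with $k$ finite, the sequence reads
\[0\to K_1(A)\to\bigoplus_iK_0(C_i)\xrightarrow{\ \partial\ }K_0(D)\oplus\bigoplus_iK_0(F_i)\to K_0(A)\to0.\]
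We identify $K_0(\cE(S))$ with the integer valued functions on $X(S)$. Then
\[\partial(f_1,\ldots,f_n)=\Big(\sum_if_i,\,-\iota(f_1),\ldots,-\iota(f_n)\Big),\]
where $\iota$ is induced by $\cE(L_i)\subset F_i$. The regular representation $F_i\subset M_2(\cE(L_i))$ induces a map $\kappa:K_0(F_i)\to K_0(\cE(L_i))$, and
\begin{equation}\label{kappa}
\kappa\iota(f)=f+a_if.
\end{equation}

\begin{thm}\label{KT}
Let $n\geq3$ and $2\leq k\leq\infty$. The algebras $C(\Hk{k})$ and $C_r(\Hk{k})$ have $K_1=0$, and $K_0$ is free abelian of rank
\[d_k=\begin{cases}
n\,m_rm_{r-1}-\frac{n^2}2\,m_{r-1}(m_{r-1}-3)&\text{if }k=2r,\\[1mm]
\frac{n^2}2\,m_r(m_r+3)-n(n-1)\,m_rm_{r-1}&\text{if }k=2r+1,\\[1mm]
\aleph_0&\text{if }k=\infty.
\end{cases}\]
The sequence $d_k$ is strictly increasing. In particular, for fixed $n$, different values of $k$ give non-isomorphic full $C^*$-algebras and non-isomorphic reduced $C^*$-algebras.
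\end{thm}
\Proof \emph{Case 1: $k$ is finite.} We show that $\partial$ is injective after tensoring with an arbitrary field. Then $\partial$ is injective and its cokernel is torsion free.

Let $\partial(f_1,\ldots,f_n)=0$. Then $\sum_if_i=0$, and $f_i+a_if_i=0$ by (\ref{kappa}). By Lemma \ref{Current} for the radius $1$, the function $f_i$ depends only on the colour of $e_i$. Every colour of $e_i$ extends to a colouring $y$ of $L_i$ which is fixed by $a_i$. The coordinate of $\iota(f_i)$ in either of the two blocks over $y$ is $f_i(y)$. Hence $f_i=0$.

The rank of the cokernel is $\dim D+n\operatorname{rank}K_0(F_1)-n\dim C_1$. By (\ref{count}) and (\ref{blocks}), this equals $d_k$. Moreover, for $r\geq1$,
\begin{align*}
d_{2r+1}-d_{2r}&=\tfrac{n^2}2(m_r-m_{r-1})(m_r-m_{r-1}+3),\\
d_{2r+2}-d_{2r+1}&=n\,m_r\big(m_{r+1}-n\,m_r+(n-1)m_{r-1}\big).
\end{align*}
Both numbers are positive, since $m_r>m_{r-1}$ and $m_{r+1}\geq2(n-1)m_r$.

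\emph{Case 2: $k=\infty$.} The group $\Gamma$ is $K$-amenable (\cite{Cu83}), so by Corollary \ref{Infty} it suffices to treat the full algebra. This is the inductive limit of the algebras $C(\Hk{2r})$ under the canonical surjections. Hence $K_1=0$. We show that the connecting maps on $K_0$ are injective over every field. Then they are split injective, and the limit is free of countably infinite rank.

These maps are induced by the inclusions of the algebras $D$ and $F_i$ for $k=2r$ into those for $k=2r+2$. Every irreducible representation of the smaller $F_i$ extends to the larger one on the same Hilbert space, because fixed colourings extend to fixed colourings. So the induced map on $K_0(F_i)$ has a left inverse.

Now suppose that an element $(g,\xi_1,\ldots,\xi_n)$ for $k=2r$ becomes equal to $\partial(f_1,\ldots,f_n)$ for $k=2r+2$. Then $\sum_if_i=g$ depends only on $B_r$. By (\ref{kappa}), $f_i+a_if_i=-\kappa(\xi_i)$ depends only on $L_i^{r-1}$. By Lemma \ref{Current}, $f_i$ depends only on $L_i^{r-1}$. Using the left inverse, we conclude that $(g,\xi_1,\ldots,\xi_n)=\partial(f_1,\ldots,f_n)$ holds already for $k=2r$.\qqed

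\section{The remaining easy quantum groups and some non-easy ones}\label{S6}

For quantum groups with tracial Haar state, the dual of $G$ has the Haagerup property if and only if $L^\infty(G)$ has it (\cite{DFSW16}). The dual is weakly amenable if and only if $L^\infty(G)$ has the W*CBAP. In that case, $C_r(G)$ has the completely bounded approximation property (\cite{KR99}), and so it is exact.

\begin{thm}\label{Tame}
Let $n\geq4$, and let $G\subset O_n^+$ be the easy quantum group of a category which is not group-theoretical. Then $C_r(G)$ is exact and the dual of $G$ has the Haagerup property. The dual is weakly amenable if and only if $G\neq\Hk{\infty}$.
\end{thm}
\Proof We go through Theorem \ref{Class}. The groups and the quantum subgroups of $O_n^*$ are coamenable (\cite{BV10}), so their duals have all three properties.

For $O_n^+$, $S_n^+$ and $H_n^+$, the Haagerup property and weak amenability are proved in \cite{Br12}, \cite{DFY14} and \cite{LT16}. The other four free quantum groups arise from $O_{n-1}^+$ and $S_n^+$ by direct or free products with $\Z_2$ (\cite{Ra12}, \cite{We13}). They inherit both properties, see \cite{DFY14} for the free product.

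For $\Hk{k}$ with $2\leq k<\infty$, we use Theorem \ref{FGF}. The factor $L(\F_t)$ is an amplification of $L(\F_2)$, so it has the Haagerup property and the W*CBAP.

For $k=\infty$, we use Theorem \ref{Cartan}. The algebra $C(X)\rtimes_r\Gamma$ is exact, because $\Gamma$ is exact.\qqed

We show next that the group-theoretical categories must be excluded. Let $N$ be a normal subgroup of $\Z_2^{*\infty}$ which consists of words of even length and does not contain $a_1a_2$. Assume that it is invariant under all substitutions $a_i\mapsto a_{\varphi(i)}$. By \cite{RW15}, the partitions whose words lie in $N$ form a group-theoretical category. Its quantum group satisfies
\[\cO(G)\cong\C[\Gamma_n]\otimes C(S_n),\qquad\Gamma_n=\Z_2^{*n}/(N\cap\Z_2^{*n}),\]
and the Haar state is the product of the canonical traces.

\begin{prop}\label{Wild}
For every countable group $\Lambda$, there is a group-theoretical category such that $\Lambda$ embeds into $\Gamma_n$ for all $n\geq3$. In particular, there is such a category for which, for all $n\geq3$, the algebra $C_r(G)$ is not exact and the dual of $G$ does not have the Haagerup property.
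\end{prop}
\Proof We may assume that $\Lambda$ is infinite. By a theorem of Schupp (\cite{Sc76}), $\Lambda$ embeds into a simple quotient $Q$ of $(\Z_2\times\Z_2)*\Z_2$. Thus $Q$ is non-abelian and generated by elements $c_1,c_2,c_3$ with $c_i^2=1$. Let $N$ consist of the words of even length which become trivial in $Q$ under every substitution $a_i\mapsto c_{\varphi(i)}$. This subgroup has the properties required above. Since $\Gamma_3\subset\Gamma_n$, it suffices to embed $Q$ into $\Gamma_3$.

The group $N\cap\Z_2^{*3}$ is an intersection of finitely many distinct normal subgroups $N_0,\ldots,N_m$, namely the kernels of the substitutions and of the parity. Let $N_0$ be the kernel of $a_i\mapsto c_i$. Each quotient $\Z_2^{*3}/N_j$ is isomorphic to $Q$ or is solvable, because two involutions generate a dihedral group. Therefore no $N_j$ with $j\geq1$ is contained in $N_0$. So each of them maps onto $Q=\Z_2^{*3}/N_0$.

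As $Q$ is perfect, the iterated commutator of $N_1,\ldots,N_m$ also maps onto $Q$. It is contained in $N'=N_1\cap\ldots\cap N_m$. Hence $Q\cong N'/(N'\cap N_0)\subset\Gamma_3$.

For the last statement, take for $\Lambda$ the product of $SL_3(\Z)$ and a countable non-exact group (\cite{Os20}).\qqed

Finally, the tree describes all quantum groups in one interval, easy or not. We write $\widehat\Gamma\subset G$ if the map $\rho$ from the proof of Lemma \ref{Haar} factors through $\cO(G)$. The group $S_n$ acts on $T$ by permuting the generators of $\Gamma$.

\begin{prop}\label{Galois}
The quantum groups $\widehat\Gamma\subset G\subset\Hk{\infty}$ are in bijection with the closed subgroups $\Gamma\subset H\subset\Aut(T)$, in such a way that $C(G)=C(H\cap K)\rtimes\Gamma$. We have $S_n\subset G$ if and only if $S_n\subset H$.
\end{prop}
\Proof By (\ref{cop}), $\cE_\infty$ is a Hopf $*$-subalgebra of $\cO_\infty$, namely the algebra of locally constant functions on $K$ with the opposite group law. Let $I$ be the kernel of $\cO_\infty\to\cO(G)$. The coaction (\ref{grad}) descends to $\cO(G)$, so $I=\bigoplus_\gamma I_0s_\gamma$ with $I_0=I\cap\cE_\infty$. The ideal $I_0$ is a $\Gamma$-invariant Hopf $*$-ideal. Hence it is the vanishing ideal of a closed subgroup $K'\subset K$ which is $\Gamma$-invariant as a subset of $X$. Conversely, every such $K'$ defines a Hopf $*$-ideal $I\subset\ker\rho$ in this way.

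We have $\Aut(T)=\Gamma K$ and $\Gamma\cap K=\{1\}$. Under $X\cong K\cong\Gamma\backslash\Aut(T)$, the action of $\Gamma$ becomes right translation. So $K'$ is invariant if and only if $K'\Gamma\subset\Gamma K'$, that is, if and only if $H=\Gamma K'$ is a group.

The character of $\cO_\infty$ given by a permutation matrix restricts on $\cE_\infty$ to the evaluation at the corresponding element of $S_n\subset K$. This proves the last claim.\qqed

\begin{rem}
An automorphism of $T$ induces a permutation of the types at every vertex. Let $n\geq4$, and let $H$ consist of the automorphisms for which the sign of this permutation is the same at all vertices. This closed subgroup lies strictly between $\Gamma\rtimes S_n$ and $\Aut(T)$. Its quantum group $G$ satisfies $H_n\subset G\subsetneq\Hk{\infty}$, and the squares $u_{ij}^2$ are not central in $\cO(G)$.

It follows from Theorem \ref{Class} that $G$ is not easy. Indeed, a quantum group of type (a) contains $O_n$ or does not contain $H_n$. In type (b) the squares are central, and those of type (c) contain $\Hk{\infty}$. The group $H$ is among the first members of Radu's list of boundary $2$-transitive groups (\cite{Rad17}).
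\end{rem}

\end{document}
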